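\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}

\begin{document}
\title{A short proof of the KPZ formula for log-infinitely divisible multifractal random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a non degenerate log-infinitely divisible multifractal random measure with scaling exponent $\zeta$, and let $\rho(x,y)=M([x,y])$. Rhodes and Vargas proved, under a hypothesis on negative moments, that a deterministic Borel set $K$ satisfies $\zeta(\dim_H^\rho(K))=\dim_H(K)$ almost surely. We give a short proof whose main estimate is a single application of Jensen's inequality. It uses no negative moments, so the hypothesis on them can be dropped.
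\end{abstract}

\noindent{\footnotesize{\bf Key words or phrases:} KPZ formula, multifractal random measures, Hausdorff content, energy method.}

\section{Introduction}
A multiplicative cascade \cite{KP} defines a random metric on an interval: the distance between two points is the mass that lies between them. Benjamini and Schramm \cite{BS}, motivated by the work of Duplantier and Sheffield \cite{DS}, computed the Hausdorff dimension of a fixed set in this metric and found a version of the KPZ formula of quantum gravity \cite{KPZ}. Rhodes and Vargas \cite{RV} obtained the same formula for the stationary counterparts of cascades, the log-infinitely divisible multifractal random measures (MRM) of Bacry and Muzy \cite{BM}. Later, a simplified proof was given for Gaussian multiplicative chaos in \cite{BJRV}, and the argument of \cite{BS} was extended to critical cascades, with fewer negative moments, in \cite{BKNSW}.

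The difficulty lies in the lower bound on the random dimension. In \cite{BS,RV}, a Frostman measure on the set is multiplied by the $q$-th power of the density of the cascade, and the expected energy of the product is estimated. This calls for negative moments of the total mass, which are a theorem in their own right (see the appendix of \cite{BS}, and \cite{BaMa,BJ}). For MRM it also calls for a separate study of two ranges of distances, several dissections of the underlying cones and maximal inequalities. One must then construct a limit measure and show that it is not zero.

In this note we multiply the Frostman measure by one more factor $W_l(x)\in[0,1]$, which depends only on the noise \emph{outside} the cone above $x$. This factor is small when that noise puts too little mass near $x$, and it cancels the term whose negative moment would be needed. The energy estimate then reduces to Jensen's inequality, at all distances at once. The factor does not vanish in the limit, because the noise outside a cone is stationary across scales. We also bound the Hausdorff content directly, so the limit of the weighted measures is never needed. About MRM we quote only the basic facts of \cite{BM} that give a meaning to $\rho$. We obtain the main theorem of \cite{RV} without its hypothesis on negative moments; we know of no earlier proof in this generality. The two-dimensional Gaussian results of \cite{RV} are not discussed.

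Section 2 recalls the construction of MRM, and section 3 recalls two classical lemmas on Hausdorff dimension. The theorem is stated in section 4 and proved in section 5.

\begin{remark}
The upper bound, the use of the $q$-th power of the density and the final appeal to a zero-one law come from \cite{BS,RV}. Factoring out the part common to the cones above an interval is the point of view of \cite{BJ}. Discarding bad points before a second moment computation is a standard device, used for Gaussian chaos in \cite{Be}. Separating the noise above a point from the remaining noise is analogous to the decomposition of the free field into a radial part and a scale invariant lateral part \cite{DMS}. Our contribution is the choice of $W_l$ and the two estimates that go with it, inequality \eqref{twopoint} and lemma \ref{weight}.
\end{remark}

\section{Background about MRM}

{\bf The noise.} Equip $S^+=\{(t,h);\,t\in\R,\,h>0\}$ with the measure $\theta(dt,dh)=h^{-2}dt\,dh$. Let $\mu$ be an independently scattered infinitely divisible random measure with control measure $\theta$. Thus the real random variables $\mu(A)$, for $\theta(A)<\infty$, are independent and a.s.\ additive over disjoint sets, and $\E[e^{iq\mu(A)}]=e^{\varphi(q)\theta(A)}$ for a fixed L\'evy exponent $\varphi$. In particular, a Borel bijection of $S^+$ that preserves $\theta$ preserves the law of $\mu$. Define $\psi$ and $\zeta$ by
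$$\E[e^{q\mu(A)}]=e^{\psi(q)\theta(A)},\qquad \zeta(q)=q-\psi(q).$$
We assume throughout the usual normalization and non degeneracy conditions:
\begin{equation}\label{hyp}
\psi(1)=0,\qquad \zeta(1+\epsilon)>1\ \text{ for some }\epsilon>0.
\end{equation}
By convexity, $\psi\leq 0$ on $[0,1]$. The function $\zeta$ is continuous and concave on $[0,1+\epsilon]$, with $\zeta(0)=0$ and $\zeta(1)=1<\zeta(1+\epsilon)$. It is therefore an increasing bijection of $[0,1]$.

\vspace{2mm}
{\bf The measure.} Fix $T>0$. Attach to $(t,h)\in S^+$ the closed interval of center $t$ and length $\min(h,T)$. The cone $A_l(x)$ consists of the points with $h\geq l$ whose interval contains $x$. Set
$$\omega_l(x)=\mu(A_l(x)),\qquad M_l(dx)=e^{\omega_l(x)}\,dx.$$
The cutoff $l$ will run through the sequence $(2^{-k})_{k\geq0}$. We write $\mathcal F_l$ for the $\sigma$-algebra generated by the noise in $\{h\geq l\}$.

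\begin{proposition}[{\cite[section 3.1 and theorems 1--4]{BM}}]\label{basic}
Each $\omega_l$ has a c\`adl\`ag version. Almost surely, $M_l$ converges weakly as $l\to0$ to a measure $M$, called the MRM. For $t\leq T$ we have $\E[M([0,t])]=t$ and $\E[M([0,t])^{1+\epsilon}]=Ct^{\zeta(1+\epsilon)}$, with $C<\infty$.
\end{proposition}

Cutting $[0,T]$ into $n$ equal parts shows that the mass of the largest atom has a moment of order $1+\epsilon$ at most $Cn(T/n)^{\zeta(1+\epsilon)}$, which tends to $0$. So a.s.\ $M$ has no atoms, and $M_l(I)\to M(I)$ for all bounded intervals $I$. By Scheff\'e's lemma, $(M_l([0,T]))_l$ is uniformly integrable.

Dilations of $S^+$ preserve $\theta$, so changing $T$ only rescales lengths and masses. \emph{We take $T=1$ from now on}, except in the statement of theorem \ref{main}. An interval that contains two points contains those in between, so
\begin{equation}\label{between}
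A_l(x)\cap A_l(y)\subset A_l(u)\qquad\text{for }x\leq u\leq y.
\end{equation}
Moreover, for $0<y-x\leq1$,
\begin{equation}\label{area}
\theta\big(A_l(x)\cap A_l(y)\big)=\int_l^\infty\big(\min(h,1)-(y-x)\big)_+\frac{dh}{h^2}\leq\ln\frac1{y-x},
\end{equation}
with equality when $l\leq y-x$.

The fields that we integrate, such as $(x,u)\mapsto\mu(A_l(u)\setminus A_l(x))$, are continuous in probability, and we take jointly measurable versions. By Fubini's theorem, an identity that holds a.s.\ for each $u$ can then be integrated in $u$. All $\sigma$-algebras are completed.

\section{Hausdorff dimension}
The Hausdorff dimension of a set in a metric space is the infimum of the $s>0$ for which it has countable covers $(U_i)$ with $\sum_i{\rm diam}(U_i)^s$ arbitrarily small. One may require the $U_i$ to be open balls. We write $\dim_H$ for the Euclidean dimension.

\begin{lemma}[{Frostman, see \cite[chapter 8]{Mat}}]\label{frostman}
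If $K\subset\R$ is a Borel set and $0<s<\dim_H(K)$, there is a probability measure $\gamma$ on a compact set $F\subset K$ such that $\iint|x-y|^{-s}\gamma(dx)\gamma(dy)<\infty$.
\end{lemma}

\begin{definition}
For a compact set $F\subset[0,1]$, a finite measure $m$ on $[0,1]$ without atoms and $q\in(0,1]$, define the content
$$H^q(F,m)=\inf\sum_i m(I_i)^q,$$
where the infimum is over finite covers of $F$ by intervals $I_i\subset[0,1]$.
\end{definition}

Closed intervals with rational endpoints give the same infimum, so $H^q(F,m)$ is a measurable function of $m$. The next lemma is the classical energy method (compare \cite[section 4.3]{MP}). In it, $[x,y]$ denotes the segment joining $x$ and $y$, in either order.

\begin{lemma}\label{energy}
Let $\nu$ be a finite measure on $F$ whose energy $\mathcal E=\iint m([x,y])^{-q}\nu(dx)\nu(dy)$ is finite. Then $\nu(F)^2\leq H^q(F,m)\,\mathcal E$.
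\end{lemma}

\noindent{\bf Proof.} Given a cover $(I_i)$, partition $F$ into Borel sets $F_i\subset I_i$, and let $\mathcal E_i$ be the contribution of $F_i\times F_i$ to $\mathcal E$. Then $\nu(F_i)\leq (m(I_i)^q\mathcal E_i)^{1/2}$. Sum over $i$ and apply the Cauchy--Schwarz inequality.\qed

\section{KPZ formula in one dimension}
Set $\rho(x,y)=M([x,y])$. Almost surely, $M$ charges every interval of positive length (see lemma \ref{zeroone} below). Hence $\rho$ is a metric that induces the usual topology, and the $\rho$-diameter of an interval is its mass. We write $\dim_H^\rho$ for the corresponding dimension. It is at most $1$, because $x\mapsto M([0,x])$ is an isometry into the real line.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $K\subset[0,T]$ be a deterministic nonempty Borel set. Then, almost surely, $\dim_H^\rho(K)$ is the unique $\delta\in[0,1]$ such that $\zeta(\delta)=\dim_H(K)$.
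\end{theorem}

\begin{remark}
The theorem of \cite{RV} assumes in addition that $\psi(-q)<\infty$ for all $q\in[0,1]$. This excludes, for instance, the log-stable MRM of \cite[section 8]{BM}, for which $\psi(-q)=\infty$ for every $q>0$. Theorem \ref{main} applies to them as soon as \eqref{hyp} holds.
\end{remark}

\section{Proof of Theorem \ref{main}}
Since $0\leq\dim_H^\rho(K)\leq1$, the theorem follows from lemma \ref{upper} and proposition \ref{lower}, applied to rational values of $q$.

\begin{lemma}\label{upper}
Let $q\in(0,1)$. Then $\E[M(I)^q]\leq|I|^{\zeta(q)}$ for every interval $I\subset[0,1]$. Consequently, if $\zeta(q)>\dim_H(K)$, then $\dim_H^\rho(K)\leq q$ a.s.
\end{lemma}

\noindent{\bf Proof.} Let $I=[x,y]$, $l\leq y-x$ and $B=A_l(x)\cap A_l(y)$. By \eqref{between},
$$M_l(I)=e^{\mu(B)}\int_Ie^{\mu(A_l(u)\setminus B)}\,du.$$
The two factors are independent, and the second has mean $|I|$. Jensen's inequality and \eqref{area} give $\E[M_l(I)^q]\leq|I|^{-\psi(q)}|I|^q$, and Fatou's lemma gives the first claim.

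If $\zeta(q)>\dim_H(K)$, take a sequence of covers of $K$ by subintervals of $[0,1]$ along which $\sum_i|I_i|^{\zeta(q)}\to0$. Then $\sum_iM(I_i)^q\to0$ in $L^1$, hence a.s.\ along a subsequence.\qed

\begin{proposition}\label{lower}
If $q\in(0,1)$ and $\zeta(q)<\dim_H(K)$, then $\dim_H^\rho(K)\geq q$ a.s.
\end{proposition}

\noindent{\bf Proof.} Fix $s$ with $\zeta(q)<s<\dim_H(K)$, and take $F$ and $\gamma$ from lemma \ref{frostman}. Put
$$\kappa=-\psi(q)/q\geq0,\qquad X(A)=e^{q\mu(A)-\psi(q)\theta(A)}.$$
The variables $X(A)$ have mean $1$, and they are independent and multiplicative over disjoint sets. For $x\in[0,1]$ and $0<r\leq1$, define
\begin{align*}
N_l(x,r)&=\int_x^{x+r}(u-x)^\kappa\,e^{\mu(A_l(u)\setminus A_l(x))}\,du,\\
W_l(x)&=\min\Big(1,\ \inf_{n\geq0}2^{ns}N_l(x,2^{-n})^q\Big),\\
\nu_l(dx)&=W_l(x)\,X(A_l(x))\,\gamma(dx).
\end{align*}
The weight $W_l(x)$ depends only on the noise outside $A_l(x)$, and its law does not depend on $x$. So, by lemma \ref{weight} below, there is $c>0$ such that for all $l$
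\begin{equation}\label{mass}
\E[\nu_l(F)]=\E[W_l(0)]\geq c.
\end{equation}

We claim that for all $l$ and all $0\leq x<y\leq1$,
\begin{equation}\label{twopoint}
\E\Big[\frac{W_l(x)\,X(A_l(x))\,X(A_l(y))}{M_l([x,y])^q}\Big]\leq\frac{2}{(y-x)^s}.
\end{equation}
Write $A_u=A_l(u)$ and $N=N_l(x,y-x)$, and consider the random probability density
$$p(u)=N^{-1}(u-x)^\kappa e^{\mu(A_u\setminus A_x)},\qquad x<u\leq y.$$
By \eqref{area},
$$e^{\mu(A_u\cap A_x)}=X(A_u\cap A_x)^{1/q}\,e^{-\kappa\theta(A_u\cap A_x)}\geq X(A_u\cap A_x)^{1/q}(u-x)^\kappa.$$
Thus $M_l([x,y])\geq N\int_x^yX(A_u\cap A_x)^{1/q}p(u)\,du$, and Jensen's inequality for $v\mapsto v^{-q}$ gives
$$M_l([x,y])^{-q}\leq N^{-q}\int_x^y\frac{p(u)}{X(A_u\cap A_x)}\,du.$$
Choosing $n$ with $2^{-n}\leq y-x<2^{1-n}$ in the definition of $W_l(x)$, we get $W_l(x)\leq2(y-x)^{-s}N^q$. The powers of $N$ cancel, and the random variable in \eqref{twopoint} is at most
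$$\frac2{(y-x)^s}\int_x^yX(A_x\setminus A_u)\cdot X(A_x\cap A_y)\cdot\big[X(A_y\setminus A_x)\,p(u)\big]\,du.$$
For each $u$, the three factors are independent: the first two involve subsets of $A_x$ that are disjoint by \eqref{between}, and the third depends only on the noise outside $A_x$. The first two have mean $1$. Hence the integral has mean $\E[X(A_y\setminus A_x)\int_x^yp(u)\,du]=1$, which proves \eqref{twopoint}.

Let $\mathcal E_l=\iint M_l([x,y])^{-q}\nu_l(dx)\nu_l(dy)$ and $H_l=H^q(F,M_l)$. The measure $\gamma$ has no atoms and $W_l(y)\leq1$, so \eqref{twopoint} and symmetry give
$$\E[\mathcal E_l]\leq C':=2\iint|x-y|^{-s}\gamma(dx)\gamma(dy)<\infty.$$
By \eqref{mass}, lemma \ref{energy} and the Cauchy--Schwarz inequality,
$$c^2\leq\E\big[(H_l\,\mathcal E_l)^{1/2}\big]^2\leq C'\,\E[H_l].$$
Almost surely, $\sum_iM_l(I_i)^q\to\sum_iM(I_i)^q$ for every finite cover, so $\limsup_{l\to0}H_l\leq H^q(F,M)$. The variables $H_l\leq M_l([0,1])^q$ are uniformly integrable, and therefore
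$$\E[H^q(F,M)]\geq\limsup_{l\to0}\E[H_l]\geq c^2/C'>0.$$
By lemma \ref{zeroone} below, $H^q(F,M)>0$ a.s. Finally, open $\rho$-balls are relatively open intervals, so any cover $(U_i)$ of $K$ by such balls contains a finite cover of $F$. It follows that $\sum_i{\rm diam}_\rho(U_i)^q\geq H^q(F,M)$, and $\dim_H^\rho(K)\geq q$.\qed

\begin{lemma}\label{weight}
With the above notation, $\inf_l\E[W_l(0)]>0$.
\end{lemma}

\noindent{\bf Proof.} Since $\psi(1)=0$, the sequence $(N_l(0,r))_l$ is a positive $(\mathcal F_l)$-martingale for each $r\in(0,1]$. If $\mathcal G$ is generated by the noise outside $\bigcup_lA_l(0)$, then
$$N_l(0,r)\leq\int_0^1e^{\mu(A_l(u)\setminus A_l(0))}\,du=\E\big[M_l([0,1])\,\big|\,\mathcal G\big],$$
so this martingale is uniformly integrable. Its limit $N(r)$ thus satisfies $\E[N(r)|\mathcal F_l]=N_l(0,r)$. In particular, $\P(N(1)^q>b)>0$ for some $b>0$.

Describe a point of $S^+$ by its height $h$ and the left endpoint $a$ of its interval. Then $\theta=h^{-2}da\,dh$ and, for $0<u\leq1$,
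$$A_l(u)\setminus A_l(0)=\{(a,h);\ h\geq l,\ 0<a\leq u\leq a+h\}.$$
(We may write $h$ in place of $\min(h,1)$ because $u-a<1$.) The map $(a,h)\mapsto(a/2,h/2)$ preserves $\theta$ and sends this set to $A_{l/2}(u/2)\setminus A_{l/2}(0)$. Hence the processes $(2^{1+\kappa}N_{l/2}(0,r/2))_{r\leq1}$ and $(N_l(0,r))_{r\leq1}$ have the same law. Letting $l\to0$ and using $q(1+\kappa)=\zeta(q)$, we see that the sequence
$$Z_n=2^{n\zeta(q)}N(2^{-n})^q,\qquad n\geq0,$$
is stationary.

By Birkhoff's ergodic theorem, the set $\{n;\,Z_n>b\}$ a.s.\ has an asymptotic density, whose mean is $\P(Z_0>b)>0$. On the event that this density is positive, the first element $n'\geq n$ of the set satisfies $n'/n\to1$ as $n\to\infty$. On this event, since $N(2^{-n})$ is nonincreasing in $n$ and $s>\zeta(q)$,
$$2^{ns}N(2^{-n})^q\geq2^{ns}N(2^{-n'})^q>b\,2^{ns-n'\zeta(q)}\longrightarrow\infty.$$
So $W=\min\big(1,\inf_n2^{ns}N(2^{-n})^q\big)$ is positive with positive probability. By the conditional Jensen inequality, $\E[W|\mathcal F_l]\leq2^{ns}N_l(0,2^{-n})^q$ for every $n$. Therefore $\E[W|\mathcal F_l]\leq W_l(0)$, and $\E[W_l(0)]\geq\E[W]>0$.\qed

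\begin{lemma}\label{zeroone}
For every compact set $F\subset[0,1]$ and every $q\in(0,1]$, the event $\{H^q(F,M)>0\}$ has probability $0$ or $1$. In particular, a.s.\ $M$ charges every interval of positive length.
\end{lemma}

\noindent{\bf Proof.} Fix $l$. For intervals $I\subset[0,1]$ with rational endpoints, put
$$M'(I)=\liminf_{l'\to0}\int_Ie^{\omega_{l'}(u)-\omega_l(u)}\,du.$$
This family is independent of $\mathcal F_l$, and $e^{-D}M'(I)\leq M(I)\leq e^DM'(I)$ with $D=\sup_{[0,1]}|\omega_l|<\infty$. Replacing $M$ by $M'$ in the infimum over rational covers thus leaves the event unchanged. So the event is independent of every $\mathcal F_l$, hence of itself. For the last claim, take $q=1$ and let $F$ be a rational interval of positive length: then $H^1(F,M)=M(F)$, which has positive mean.\qed

\end{document}
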